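\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Rem{{\mathcal R}}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp Berry--Esseen bounds]{Sharp Berry--Esseen bounds\\
for typical weighted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary random vector in $\R^n$, we determine the average Kolmogorov
distance between the distributions of its weighted sums and the normal law, up
to absolute factors and an additive term $1/n$. It follows that the rate
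$1/\sqrt n$ holds under second moment assumptions, and the rate $1/n$ under a
second order correlation condition, in both cases without logarithmic factors.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X=(X_1,\dots,X_n)$ be a random vector in $\R^n$, $n\ge2$, whose components
may be dependent. Each point $\theta$ of the unit sphere $S^{n-1}$ defines a
weighted sum and its distribution function,
$$
S_\theta=\theta_1X_1+\dots+\theta_nX_n,\qquad F_\theta(x)=\P\{S_\theta\le x\}.
$$
We write $\P_\theta$ and $\E_\theta$ for probability and expectation under the
uniform distribution on the sphere. Sudakov \cite{S} discovered that a bound on
the second moments of the $S_\theta$ already forces most of the $F_\theta$ to be
close to one another. If $|X|^2/n$ is also concentrated near 1, they are close to
the standard normal distribution function $\Phi$. Our subject is the size of
$$
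\rho(F_\theta,\Phi)=\sup_x|F_\theta(x)-\Phi(x)|
$$
for a typical $\theta$.

The two hypotheses are commonly measured by
$$
M_p=\sup_{\theta}\,(\E\,|S_\theta|^p)^{1/p},\qquad
\sigma_{2p}=\sqrt n\,(\E\,|r^2-1|^p)^{1/p},\qquad\text{where } r=\frac{|X|}{\sqrt n}.
$$
Under the normalization $\E\,|X|^2=n$, Bobkov, Chistyakov and G\"otze \cite{BCG1}
obtained the bounds
\begin{align}
\E_\theta\,\rho(F_\theta,\Phi)&\le c\,(M_3^3+\sigma_3^{3/2})\,\frac1{\sqrt n},
\label{old3}\\
\E_\theta\,\rho(F_\theta,\Phi)&\le c\,(M_2^2+\sigma_2)\,\frac{\log n}{\sqrt n}.
\label{old2}
\end{align}
(The letters $c,c_0,c_1$ stand for positive absolute constants, which may change
from line to line.) So one pays either with a third moment or with a logarithm.
The logarithm is still present in the later work \cite{BCG4}; see also the
monograph \cite{BCG5} for an account of the subject. Neither price is necessary.

\begin{theorem}\label{T1}
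If $\E\,|X|^2=n$, then
\begin{equation}\label{new2}
\E_\theta\,\rho(F_\theta,\Phi)\le c\,\frac{M_2+\sigma_2}{\sqrt n}.
\end{equation}
Moreover,
\begin{equation}\label{new2tail}
\P_\theta\Big\{\rho(F_\theta,\Phi)\ge c\,\frac{M_2\,t+\sigma_2}{\sqrt n}\Big\}
\le e^{-t^2},\qquad t\ge1.
\end{equation}
\end{theorem}

As $1\le M_2\le M_3$ and $\sigma_2\le\sigma_3$, the inequality \eqref{new2}
contains both \eqref{old3} and \eqref{old2}.

We deduce \eqref{new2} from our main result, which gives the order of
$\E_\theta\,\rho(F_\theta,\Phi)$ for each individual distribution. Write
$X=\sqrt n\,rU$ with $|U|=1$, taking $U$ uniformly distributed on the sphere on
the event $\{X=0\}$. With an independent copy $V$ of $U$, put
$$
\tau=\max\big\{-\tfrac12,\,\min\{r-1,\tfrac12\}\big\},\qquad
\delta_k=\big(\E\,\ip UV^k\big)^{1/2},\quad k=1,2,\dots
$$
The last expectations are non-negative and $\delta_2^2\ge1/n$ (see Section 2).
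Define
$$
D=D(X)=|\E\tau|+\E\tau^2+|\E\,\tau U|+\delta_1+
\Big(\delta_2^2-\frac1n\Big)^{1/2}+\delta_3+\delta_4 .
$$

\begin{theorem}\label{T2}
For every random vector $X$ in $\R^n$,
\begin{equation}\label{two}
c_0D\,\le\,\E_\theta\,\rho(F_\theta,\Phi)+\frac1n\,\le\,c_1D.
\end{equation}
Moreover,
\begin{equation}\label{mom}
\big(\E_\theta\,\rho(F_\theta,\Phi)^p\big)^{1/p}\le c\,p^2D,\qquad p\ge1.
\end{equation}
\end{theorem}

No moment, symmetry or regularity condition is imposed here. The term $1/n$
cannot be omitted from \eqref{two}, because $D\ge1/n$ always, while
$F_\theta=\Phi$ for a standard normal $X$.

Consider, for example, the trigonometric system $\sqrt2\cos(k\omega)$,
$\sqrt2\sin(k\omega)$, $1\le k\le n/2$, with $n$ even and $\omega$ uniform on
$(-\pi,\pi)$, or the Walsh system. For these, the average distance was placed in
\cite{BCG4} between $c_0(\log n)^{-4}n^{-1/2}$ and $c_1(\log n)\,n^{-1/2}$.
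Theorem \ref{T2} closes the gap from both sides:
\begin{equation}\label{trig}
\frac{c_0}{\sqrt n}\le\E_\theta\,\rho(F_\theta,\Phi)\le\frac{c_1}{\sqrt n}.
\end{equation}
In both cases $M_2=1$ and $\sigma_2=0$, so the rate in \eqref{new2} is optimal.

Theorem \ref{T2} also covers faster rates. For independent $X_k$ with mean zero
and variance one, Klartag and Sodin \cite{KS} proved that
\begin{equation}\label{ks}
\E_\theta\,\rho(F_\theta,\Phi)\le\frac{c\bar\beta_4}{n},\qquad
\bar\beta_4=\frac1n\sum_{k=1}^n\E X_k^4 .
\end{equation}
In \cite{BCG2}, independence was replaced by isotropy (the matrix $(\E X_iX_j)$
is the identity) and the second order correlation condition
$$
\Var\Big(\sum_{i,j}a_{ij}X_iX_j\Big)\le\Lambda\sum_{i,j}a_{ij}^2
\qquad(a_{ij}\in\R).
$$
The resulting bound is $c\Lambda(\log n)/n$, for symmetric distributions. It was
extended to non-symmetric ones in \cite{BCG3}, with an additional term or under a
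Poincar\'e inequality. For isotropic log-concave vectors with mean zero, the
exact rate $1/n$ was reached recently by Hu \cite{Hu} in the Kantorovich distance
and by Klartag \cite{K} in the Kolmogorov distance. Klartag's proof goes through
the $L^2$-norms of the densities of $S_\theta$, which need not exist in general.
We show that the correlation condition alone is enough.

\begin{theorem}\label{T3}
Let $X$ be isotropic with mean zero, and let it satisfy the second order
correlation condition with constant $\Lambda$. Then
$$
\E_\theta\,\rho(F_\theta,\Phi)\le\frac{c\Lambda}{n},\qquad
\P_\theta\Big\{\rho(F_\theta,\Phi)\ge\frac{c\Lambda}{n}\,t\Big\}\le e^{-\sqrt t}
\quad(t\ge1).
$$
\end{theorem}

One may take $\Lambda$ to be four times the Poincar\'e constant of $X$
\cite[Proposition 3.4]{BCG2}, so the logarithm disappears from both assertions of
\cite[Theorem 1.1]{BCG3}. In the log-concave case one may take $\Lambda=8$, by a
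theorem of Letwin \cite[Theorem 1.2]{Lt}. This gives back the Kolmogorov bound of
\cite{K}, together with a deviation inequality. The bound \eqref{ks} is also a
special case of Theorem \ref{T2}.

When $r$ is not concentrated, $\Phi$ should be replaced by the distribution
function $G$ of $rZ$, where $Z$ is standard normal and independent of $r$. The
error is then controlled by the direction $U$ alone.

\begin{theorem}\label{T4}
For every random vector $X$ in $\R^n$, with $\lambda=\max_\theta\E\,\ip U\theta^2$,
$$
\E_\theta\,\rho(F_\theta,G)\le c\sqrt\lambda,\qquad
\P_\theta\big\{\rho(F_\theta,G)\ge c\,t\sqrt\lambda\big\}\le e^{-t^2}\quad(t\ge1).
$$
If the $X_k$ are i.i.d.\ with mean zero and finite variance, then
$\lambda\le C/n$, with $C$ depending only on the law of $X_1$. If they are i.i.d.\
and symmetric, then $\lambda=1/n$, without any moment assumption.
\end{theorem}

This improves the rate $\sqrt{(\log n)/n}$ of \cite[Theorem 1.3]{BCG1}.

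The logarithm in \eqref{old2} comes from integrating characteristic functions
against $dt/t$ over a long interval. We avoid characteristic functions. After
$\theta$ is replaced by a Gaussian vector, $F_\theta$ becomes the empirical
distribution function of a Gaussian process. The key step, Proposition
\ref{max}, bounds the remainder of its Hermite expansion after degree three by
$\delta_4$, uniformly in $x$ and for an arbitrary correlation structure.
Statements of this kind originate in the uniform reduction principle of Dehling
and Taqqu \cite{DT} for stationary sequences; Hermite expansions and chaining were
applied to general Gaussian vectors in \cite{Ho}. We borrow two further ideas.
One is to bound $L^p$-norms of such sums through tensors whose order is the
Hermite rank, as Nourdin and Nualart \cite{NN} do by means of Meyer's
inequalities. The other is to truncate differently at each level of a chaining,
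as in Ossiander \cite{O}.

Section 2 compares $D$ with the usual moment functionals, and Section 3 contains
the Gaussian tools. The Hermite remainder is estimated for smooth test functions
in Section 4 and for half-lines in Section 5. The upper bounds in Theorem
\ref{T2}, and with them \eqref{new2} and Theorem \ref{T3}, are proved in Section
6, and the lower bound in Section 7. Section 8 deals with Theorem \ref{T4} and
\eqref{new2tail}.

\section{\bf Correlation-type functionals}

We use $|\cdot|$ for the Euclidean (Hilbert--Schmidt) norm of tensors of any
order. If $\eta$ is an integrable random variable and $(\eta',V)$ is an
independent copy of $(\eta,U)$, then
\begin{equation}\label{tensor}
|\E\,\eta\,U^{\otimes k}|^2=\E\,\eta\eta'\ip UV^k .
\end{equation}
In particular, $\delta_k=|\E\,U^{\otimes k}|$. The matrix
$$
A=\E\,U^{\otimes2}-\tfrac1n\,I_n
$$
has trace zero, and $|A|^2=\delta_2^2-1/n$. By Jensen's inequality,
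$\delta_4\ge\delta_2^2\ge1/n$. The identity \eqref{tensor} and Cauchy's
inequality also give
\begin{align}
|\E\,\eta\,U^{\otimes m}|&\le|\E\,\alpha\,U^{\otimes k}|
&&\text{if }|\eta|\le\alpha,\ k\text{ is even and }m\ge k,\label{mono}\\
|\E\,\eta\,U^{\otimes k}|^2&\le\E\alpha^2\;|\E\,\beta^2U^{\otimes2k}|
&&\text{if }|\eta|\le\alpha\beta.\label{cs}
\end{align}

In the rest of this section, $\E\,|X|^2=n$, that is, $\E r^2=1$. With an
independent copy $Y$ of $X$, put
$$
\ep_k=|\E\,r^kU^{\otimes k}|=n^{-k/2}\big(\E\,\ip XY^k\big)^{1/2},\qquad
w=\E\,(r-1)^2 .
$$
Since $(r-1)^2$ is dominated both by $|r^2-1|$ and by $(r^2-1)^2$,
\begin{equation}\label{w}
w\le\sigma_2/\sqrt n,\qquad w\le\sigma_4^2/n .
\end{equation}
From $\E\,(r-1)=-w/2$, $|\tau-(r-1)|\le(r-1)^2/2$ and $|\tau|\le|r-1|$ we get
\begin{equation}\label{tau}
|\E\tau|\le w,\qquad\E\tau^2\le w.
\end{equation}
Finally, $1\le2^kr^k+1_{\{r<1/2\}}$ and $\P\{r<1/2\}\le4w$. Hence, by
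\eqref{mono},
\begin{equation}\label{even}
\delta_k\le2^k\ep_k+4w\qquad(k\text{ even},\ \E r^k<\infty).
\end{equation}

\begin{proposition}\label{P1}
If $\E\,|X|^2=n$, then
$$
D\le c\,(\ep_1+\ep_2+w)\le c_1\,\frac{M_2+\sigma_2}{\sqrt n}.
$$
\end{proposition}

\begin{proof}
None of $|A|$, $\delta_3$, $\delta_4$ exceeds $\delta_2$. If $|\eta|\le|r-1|$,
then \eqref{cs} yields $|\E\,\eta U|\le\sqrt{w\delta_2}\le w+\delta_2$. We use
this for $\eta=\tau$, and for $\eta=r-1$ in the bound
$\delta_1\le\ep_1+|\E\,(r-1)U|$. Together with \eqref{tau} and \eqref{even}, this
proves the first inequality.

Next, $\ep_1=|\E X|/\sqrt n\le M_2/\sqrt n$. The eigenvalues of
$\E X^{\otimes2}$ lie in $[0,M_2^2]$ and add up to $n$, so that
$\ep_2^2\le M_2^2/n$. It remains to apply \eqref{w}.
\end{proof}

\begin{proposition}\label{P2}
If $X$ is isotropic and $\E\,|X|^4<\infty$, then
$$
D\le c\,(\ep_1+\ep_3+\ep_4+w).
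$$
\end{proposition}

\begin{proof}
Put $\gamma=\ep_4+w$. We have $\ep_4\ge\ep_2^2=1/n$, and $\delta_4\le16\gamma$ by
\eqref{even}. For $k=2,3$, $|r^k-1|\le2\,|r-1|\,(1+r^2)$, so \eqref{cs} and
\eqref{mono} give
$$
|\E\,(r^k-1)\,U^{\otimes k}|^2\le8w\,|\E\,(1+r^4)\,U^{\otimes4}|
\le8w\,(\delta_4+\ep_4)\le c\gamma^2 .
$$
As $\E\,r^2U^{\otimes2}=I_n/n$, this shows that $|A|\le c\gamma$ and
$\delta_3\le\ep_3+c\gamma$. If $|\eta|\le|r-1|$, then, by isotropy,
$$
|\E\,\eta U|\le|\E\,\eta\,rU|+w=\frac1{\sqrt n}\,\sup_\theta\E\,\eta S_\theta+w
\le\sqrt{w/n}+w\le2\gamma .
$$
Thus $|\E\,\tau U|\le2\gamma$ and $\delta_1\le\ep_1+2\gamma$. The remaining two
terms of $D$ are covered by \eqref{tau}.
\end{proof}

\begin{corollary}\label{C3}
Under the assumptions of Theorem \ref{T3}, $D\le c\Lambda/n$. For independent
components with mean zero and variance one, $D\le c\bar\beta_4/n$.
\end{corollary}

\begin{proof}
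In both cases $\ep_1=0$. By \cite[Propositions 2.1--2.2]{BCG2}, the correlation
condition implies $\sigma_4^2\le\Lambda$, $M_4^4\le1+\Lambda$ and
$\Lambda\ge1/2$. Therefore $w\le\Lambda/n$, and
$$
\E\,\ip XY^4\le M_4^4\,\E\,|Y|^4\le(1+\Lambda)(n^2+n\Lambda)\le9\Lambda^2n^2,
$$
which means that $\ep_4\le3\Lambda/n$. For the third moments we use a duality
argument, which also appears in \cite{Hu}. The matrices
$A_k=\E\,X_kX^{\otimes2}$ satisfy
$$
|A_k|^2={\rm cov}\big(X_k,\ip{A_kX}{X}\big)\le\sqrt\Lambda\,|A_k|.
$$
Hence $\E\,\ip XY^3=\sum_k|A_k|^2\le n\Lambda$, and $\ep_3\le\sqrt\Lambda/n$.

In the independent case, $\bar\beta_4\ge1$, $\sigma_4^2\le\bar\beta_4$, and
\begin{align*}
\E\,\ip XY^3&=\sum_k(\E X_k^3)^2\le n\bar\beta_4,\\
\E\,\ip XY^4&=\sum_k(\E X_k^4)^2+3n(n-1)\le4n^2\bar\beta_4^2 .
\end{align*}
Proposition \ref{P2} now gives both assertions.
\end{proof}

\section{\bf Functions of a Gaussian vector}

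Let $g$ be a standard normal vector in $\R^n$, realized as $g=B_1$ for a Brownian
motion $(B_t)$ independent of $(r,U)$. The symbols $\E_g$ and $\|\cdot\|_p$ refer
to integration over this Brownian motion. The symbols $\E_Z$ and $\P_Z$ refer to
an auxiliary standard normal variable $Z$, with density $\varphi$.

Let $H_k$ be the monic Hermite polynomials, and let $\Pi$ be the orthogonal
projection in $L^2$ onto the polynomials in $g$ of degree at most three. For unit
vectors $u,u'$, the variable $H_k(\ip ug)$ belongs to the $k$-th Wiener chaos, and
$\E_g\,H_k(\ip ug)H_k(\ip{u'}g)=k!\,\ip u{u'}^k$. Combined with Nelson's
hypercontractivity theorem \cite{N}, this shows that for any finite signed
measure $\nu$ on the sphere,
\begin{equation}\label{hyper}
\Big\|\int H_k(\ip ug)\,d\nu(u)\Big\|_p\le(p-1)^{k/2}\sqrt{k!}\
\Big|\int u^{\otimes k}\,d\nu(u)\Big|,\qquad p\ge2,
\end{equation}
with equality for $p=2$.

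The vector $\theta=g/|g|$ is uniformly distributed on the sphere. Put
$R=|g|/\sqrt n$. Then $\E_gR^2=1$, and by Bernstein's inequality for
$\chi^2$-variables,
\begin{equation}\label{chi}
\|R^2-1\|_p\le c\,\big(\sqrt{p/n}+p/n\big),\qquad p\ge1.
\end{equation}
We shall also need that, for all $x\in\R$ and all values $R>0$,
\begin{equation}\label{scale}
\begin{gathered}
|\Phi(x/R)-\Phi(x)|\le c\,|R^2-1|,\\
\big|\Phi(x/R)-\Phi(x)+\tfrac12\,(R^2-1)\,x\varphi(x)\big|\le c\,(R^2-1)^2 .
\end{gathered}
\end{equation}
For $|R^2-1|\le1/2$ this is Taylor's formula in the variable $R^2$. Otherwise it
follows from the boundedness of $\Phi(x)$ and $x\varphi(x)$.

The next lemma iterates a standard moment inequality for stochastic integrals,
cf.\ \cite{Za}.

\begin{lemma}\label{L31}
Let $f\in C^\infty(\R^n)$ be bounded together with each of its derivatives, and
let $f_t(z)=\E_g\,f(z+\sqrt{1-t}\,g)$. For $p\ge2$,
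$$
\|f(g)-\Pi f(g)\|_p^2\le\frac{p^4}6\int_0^1(1-t)^3\,
\big\|\,|\nabla^4f_t(B_t)|\,\big\|_p^2\,dt .
$$
\end{lemma}

\begin{proof}
Put $\tilde f=f-\Pi f$, define $\tilde f_t$ in the same way as $f_t$, and let
$N_k(t)=\nabla^k\tilde f_t(B_t)$. These are tensor-valued martingales with finite
moments of all orders, and $dN_k=N_{k+1}\cdot dB$. Gaussian integration by parts
gives $N_k(0)=\E_g\nabla^k\tilde f(g)=0$ for $k\le3$. Also,
$N_4(t)=\nabla^4f_t(B_t)$.

By It\^o's formula and H\"older's inequality, $y(t)=\E_g\,|N_k(t)|^p$ satisfies
$$
y'(t)\le\frac{p(p-1)}2\,\E_g\,|N_k(t)|^{p-2}|N_{k+1}(t)|^2
\le\frac{p(p-1)}2\,y(t)^{1-2/p}\,\big\|\,|N_{k+1}(t)|\,\big\|_p^2 .
$$
Integrating the derivative of $(y+\ep)^{2/p}$ and letting $\ep\downarrow0$, we get
$$
\big\|\,|N_k(t)|\,\big\|_p^2\le(p-1)\int_0^t\big\|\,|N_{k+1}(s)|\,\big\|_p^2\,ds,
\qquad k=0,1,2,3.
$$
Substituting these four inequalities into one another proves the lemma.
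\end{proof}

\section{\bf Hermite remainders for smooth test functions}

In this section and the next, $p\ge4$, and $\mu$ is any finite positive Borel
measure on $\Omega=S^{n-1}\times[\frac12,\frac32]$, with total mass $|\mu|$.
Points of $\Omega$ are denoted by $(u,a)$. Let $\mu_g$ be the image of $\mu$ under
the map $(u,a)\mapsto a\ip ug$. It is a random measure on the line. For a bounded
Borel function $\psi$, put
$$
\mu_g(\psi)=\int\psi(a\ip ug)\,d\mu(u,a),\qquad
\Rem_\mu(\psi)=\mu_g(\psi)-\Pi\mu_g(\psi).
$$
The remainder $\Rem_\mu(\psi)$ is additive in $\mu$ and in $\psi$, and
\begin{equation}\label{proj}
\Pi\mu_g(\psi)=\sum_{k=0}^3\frac1{k!}\int\E_Z\big[\psi(aZ)H_k(Z)\big]\,
H_k(\ip ug)\,d\mu(u,a).
\end{equation}
We associate with $\mu$ a number, a function and a second measure:
$$
\delta(\mu)=\Big|\int u^{\otimes4}\,d\mu\Big|,\qquad
K_\mu(u)=\int\ip u{u'}^4\,d\mu(u',a'),\qquad d\mu^*=K_\mu(u)\,d\mu .
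$$
As $K_\mu(u)$ is the inner product of the unit tensor $u^{\otimes4}$ with a tensor
of norm $\delta(\mu)$,
\begin{equation}\label{K}
0\le K_\mu\le\delta(\mu),\qquad|\mu^*|=\int K_\mu\,d\mu=\delta(\mu)^2 .
\end{equation}
Since the kernel $\ip u{u'}^4$ is non-negative, both $K_\mu$ and $\delta(\mu)$
increase with $\mu$.

Fix a non-increasing $C^\infty$-function $\chi$ which equals 1 on $(-\infty,0]$
and 0 on $[1,\infty)$. For integers $l\ge0$ and $j$, let
$$
I_{l,j}=\big[(j-1)2^{-l},\,(j+2)2^{-l}\big],\qquad\chi_{l,j}(z)=\chi(2^lz-j).
$$
Call a sequence $(\psi_j)_{j\in\Z}$ of $C^\infty$-functions a {\it family of level}
$l$ if
$$
|\psi_j|\le1,\qquad|\psi_j^{(4)}|\le2^{4l+1}\max|\chi^{(4)}|,
$$
and $\psi_j$ vanishes outside $I_{l,j}$. For $l=0$ the last requirement is
relaxed: only $\psi_j'$ has to vanish outside $I_{0,j}$. We shall use two
families of level $l$, namely
$$
\psi_{l,j}=\begin{cases}\chi_{0,j},&l=0,\\
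\chi_{l,j}-\chi_{l-1,\lfloor j/2\rfloor},&l\ge1,\end{cases}
\qquad\text{and}\qquad\bar\psi_{l,j}=\chi_{l,j+1}-\chi_{l,j-1}.
$$
Note that $\bar\psi_{l,j}$ majorizes the indicator of $[j2^{-l},(j+1)2^{-l}]$.
Finally, introduce the concentration function
$$
Q_l(\mu)=\sup_j\mu_g(I_{l,j}).
$$

\begin{lemma}\label{L41}
For every family $(\psi_j)$ of level $l$,
$$
\big\|\sup_j|\Rem_\mu(\psi_j)|\,\big\|_p
\le c\,p^2\,\delta(\mu)^{1/2}\,\|Q_l(\mu^*)\|_p^{1/4}\le c\,p^2\,\delta(\mu).
$$
\end{lemma}

\begin{proof}
Fix $j$ and write $\psi=\psi_j$, $I=I_{l,j}$, $h=2^{-l}$. We apply Lemma
\ref{L31} to $f(z)=\int\psi(a\ip uz)\,d\mu$. With $s=\sqrt{1-t}\in(0,1]$ and
$y=\ip uz$, we have $\nabla^4f_t(z)=\int\alpha\,u^{\otimes4}\,d\mu$, where
$$
\alpha=\alpha(u,a)=a^4\,\E_Z\,\psi^{(4)}(a(y+sZ))
=s^{-4}\,\E_Z\,\psi(a(y+sZ))\,H_4(Z).
$$
Let $E$ be the event $\{a(y+sZ)\in I\}$. If $s\le h$, the first formula gives
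$s^8\alpha^2\le c\,(s/h)^8\,\P_Z(E)$. If $s>h$, then $l\ge1$, and the second
formula gives
$$
s^8\alpha^2\le\P_Z(E)\ \E_Z\,H_4(Z)^2\,1_E\le c\,\frac hs\,\P_Z(E).
$$
Here we used that $H_4^2\varphi$ is bounded and that $E$ confines $Z$ to an
interval of length at most $6h/s$. In both cases,
$s^8\alpha^2\le c\,m(s)\,\P_Z(E)$ with $m(s)=\min\{s/h,h/s\}$.

By the inequality $2\alpha\alpha'\le\alpha^2+\alpha'^2$,
$$
|\nabla^4f_t(z)|^2=\iint\alpha(u,a)\,\alpha(u',a')\,\ip u{u'}^4\,d\mu\,d\mu
\le\int\alpha^2\,d\mu^* .
$$
For $z=B_t$, the number $\P_Z(E)$ is the conditional probability of
$\{a\ip ug\in I\}$ given $B_t$. Therefore
$$
s^8\,|\nabla^4f_t(B_t)|^2\le c\,m(s)\,\E_g\big[\mu_g^*(I)\,\big|\,B_t\big].
$$
Conditional expectation is a contraction in $L^{p/2}$, and the substitution
$t=1-s^2$ turns $(1-t)^3\,dt$ into $2s^7\,ds$. Since $\int_0^1m(s)\,ds/s\le2$,
Lemma \ref{L31} yields
$$
\|\Rem_\mu(\psi_j)\|_p^2\le c\,p^4\,\|\mu_g^*(I_{l,j})\|_{p/2}.
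$$

Raise this to the power $p/2$ and sum over $j$. No point lies in more than four of
the intervals $I_{l,j}$, so $\sum_j\mu_g^*(I_{l,j})\le4\delta(\mu)^2$. As
$p/4\ge1$,
\begin{align*}
\E_g\sup_j|\Rem_\mu(\psi_j)|^p
&\le(cp^2)^p\,\E_g\sum_j\mu_g^*(I_{l,j})^{p/2}\\
&\le(cp^2)^p\,\big(4\delta(\mu)^2\big)^{p/4}\,\E_g\,Q_l(\mu^*)^{p/4}.
\end{align*}
This implies the first inequality of the lemma. The second one follows from
$Q_l(\mu^*)\le|\mu^*|=\delta(\mu)^2$.
\end{proof}

The polynomial part will be controlled by
$T_\mu=\int(1+|\ip ug|^3)\,d\mu$.

\begin{lemma}\label{L42}
For every bounded Borel function $\psi$,
\begin{equation}\label{poly}
|\Pi\mu_g(\psi)|\le c\,\min\Big\{\sup|\psi|,\int_{-\infty}^\infty|\psi(z)|\,dz\Big\}
\,T_\mu .
\end{equation}
In addition,
\begin{align}
\|T_\mu\|_p&\le c\,\big(|\mu|+p^2\delta(\mu)\big),\label{T}\\
\|Q_l(\mu)\|_p&\le c\,\big(2^{-l}|\mu|+p^2\delta(\mu)\big).\label{Q}
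\end{align}
\end{lemma}

\begin{proof}
The functions $H_k\varphi$ are bounded and integrable, so \eqref{poly} follows
from \eqref{proj}. The pointwise bound $1+|y|^3\le c+H_4(y)$ and \eqref{hyper}
give \eqref{T}. Each $I_{l,j}$ is a union of three dyadic intervals of length
$2^{-l}$. Hence, by \eqref{poly},
$$
Q_l(\mu)\le3\sup_j\mu_g(\bar\psi_{l,j})
\le3\sup_j|\Rem_\mu(\bar\psi_{l,j})|+c\,2^{-l}\,T_\mu .
$$
Now \eqref{Q} follows from Lemma \ref{L41} and \eqref{T}.
\end{proof}

The bound $cp^2\delta(\mu)$ of Lemma \ref{L41} is the same at all levels, so it
cannot be summed over $l$. We gain a decaying factor by applying \eqref{Q} to
$\mu^*$ and returning to that lemma.

\begin{lemma}\label{L43}
Let $\delta,\eta>0$. Suppose that $\delta(\mu)\le\delta$ and that
$K_\mu\le\eta\delta$ holds $\mu$-almost everywhere. Then, for every family
$(\psi_j)$ of level $l$,
$$
\big\|\sup_j|\Rem_\mu(\psi_j)|\,\big\|_p\le c\,p^2\delta\,(2^{-l}+p^2\eta)^{1/4}.
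$$
\end{lemma}

\begin{proof}
We have $|\mu^*|\le\delta^2$. Moreover, $\mu^*\le\eta\delta\,\mu$, which implies
$\delta(\mu^*)\le\eta\delta^2$. Thus \eqref{Q} gives
$\|Q_l(\mu^*)\|_p\le c\,\delta^2\,(2^{-l}+p^2\eta)$. Insert this into the first
inequality of Lemma \ref{L41}.
\end{proof}

\section{\bf A maximal inequality for half-lines}

Write $1_x$ for the indicator function of $(-\infty,x]$. By \eqref{proj},
$\Rem_\mu(1_x)$ is right-continuous in $x$, so its supremum is measurable.

\begin{proposition}\label{max}
For every finite positive measure $\mu$ on $\Omega$ and every $p\ge4$,
$$
\big\|\sup_x|\Rem_\mu(1_x)|\,\big\|_p\le c\,p^2\,\delta(\mu).
$$
\end{proposition}

\begin{proof}
Assume that $\mu\ne0$. The function $K_\mu$ is continuous and strictly positive on
the compact support of $\mu$, hence bounded away from zero there. In particular,
$\delta=\delta(\mu)>0$. We use a chaining in which a point of $\Omega$ is dropped
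the earlier, the larger its value of $K_\mu$.

For $l\ge0$, let $\mu_l$ be the restriction of $\mu$ to the set
$$
\Omega_l=\big\{(u,a):K_\mu(u)\le p^{-2}\,2^{-l/2}\,\delta\big\}.
$$
These measures decrease, and they vanish for large $l$. Put $\nu_{-1}=\mu-\mu_0$
and $\nu_l=\mu_l-\mu_{l+1}$. Then $\mu=\sum_{l\ge-1}\nu_l$ and
$\mu_k=\sum_{l\ge k}\nu_l$, where the sums are finite. By Markov's inequality and
\eqref{K},
$$
|\nu_l|\le\mu(\Omega\setminus\Omega_{l+1})\le p^2\,2^{(l+1)/2}\,\delta .
$$
Since also $\delta(\nu_l)\le\delta$, \eqref{T} gives
\begin{equation}\label{Tl}
\|T_{\nu_l}\|_p\le c\,p^2\,2^{l/2}\,\delta,\qquad l\ge-1.
\end{equation}
For $l\ge0$, both $\mu_l$ and $\nu_l$ are dominated by $\mu$ and concentrated on
$\Omega_l$. Lemma \ref{L43} applies to them with $\eta=p^{-2}2^{-l/2}$, so that
\begin{equation}\label{level}
\big\|\sup_j|\Rem_{\mu_l}(\psi_{l,j})|\,\big\|_p+
\big\|\sup_j|\Rem_{\nu_l}(\bar\psi_{l,j})|\,\big\|_p\le c\,p^2\,2^{-l/8}\,\delta .
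\end{equation}

Given $x$, let $j_l=\lfloor2^lx\rfloor$ and $e_{l,x}=1_x-\chi_{l,j_l}$. The
function $e_{l,x}$ is bounded by 1 in absolute value and vanishes outside
$[j_l2^{-l},(j_l+1)2^{-l}]$. Also, $\lfloor j_l/2\rfloor=j_{l-1}$. Hence, for
each $l\ge0$,
$$
1_x=\sum_{k=0}^l\psi_{k,j_k}+e_{l,x},\qquad|e_{l,x}|\le\bar\psi_{l,j_l}.
$$
Apply $\Rem_{\nu_l}$ to this identity and sum over $l$. After changing the order
of summation, we obtain
\begin{equation}\label{chain}
\Rem_\mu(1_x)=\Rem_{\nu_{-1}}(1_x)+\sum_{k\ge0}\Rem_{\mu_k}(\psi_{k,j_k})
+\sum_{l\ge0}\Rem_{\nu_l}(e_{l,x}).
\end{equation}
By \eqref{poly}, $|\Rem_{\nu_{-1}}(1_x)|\le c\,T_{\nu_{-1}}$. Using the positivity
of $\nu_l$ and applying \eqref{poly} twice, we also have
$$
|\Rem_{\nu_l}(e_{l,x})|\le(\nu_l)_g(\bar\psi_{l,j_l})+c\,2^{-l}\,T_{\nu_l}
\le\sup_j|\Rem_{\nu_l}(\bar\psi_{l,j})|+c_1\,2^{-l}\,T_{\nu_l}.
$$
Every term in \eqref{chain} now has a majorant which does not depend on $x$. By
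\eqref{Tl} and \eqref{level},
$$
\big\|\sup_x|\Rem_\mu(1_x)|\,\big\|_p
\le c\,p^2\delta\,\Big(1+\sum_{l\ge0}\big(2^{-l/8}+2^{-l/2}\big)\Big),
$$
and the series converges.
\end{proof}

\section{\bf Expansion of the distribution functions. Upper bounds}

We return to an arbitrary random vector $X$. The symbols $\E$ and $\P$ act on
$(r,U)$, with $g$ held fixed. Put $\theta=g/|g|$, $\xi=\ip Ug$ and $v=\E\tau^2$.
Since $r\xi=RS_\theta$,
\begin{equation}\label{Delta}
\rho(F_\theta,\Phi)=\sup_x|\Delta(x)|,\qquad\text{where }
\Delta(x)=\P\{r\xi\le x\}-\Phi(x/R).
\end{equation}
From now on, $\mu$ is the distribution of $(U,1+\tau)$, so that
$\delta(\mu)=\delta_4$. As $r=1+\tau$ unless $|\tau|=1/2$,
\begin{equation}\label{trunc}
\big|\,\P\{r\xi\le x\}-\mu_g(1_x)\big|\le4v .
\end{equation}
Consider the random quadratic polynomial
$$
q(x)=\E\xi+x^2\,\E\,\tau\xi+x\,\Big(\E\tau+\frac12\,\ip{Ag}g\Big)
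+\frac{x^2-1}6\,\E\,H_3(\xi).
$$

\begin{proposition}\label{exp}
For all $p\ge4$,
$$
\big\|\sup_x|\Delta(x)+\varphi(x)q(x)|\,\big\|_p\le c\,p^2\,(v+\delta_4).
$$
\end{proposition}

\begin{proof}
Call a random function of $x$ negligible if the $L^p$-norm of its uniform norm is
at most $cp^2(v+\delta_4)$. By \eqref{trunc} and Proposition \ref{max}, the
difference $\P\{r\xi\le x\}-\Pi\mu_g(1_x)$ is negligible.

The Hermite coefficients of $1_y$ are $b_0(y)=\Phi(y)$ and
$b_k(y)=-H_{k-1}(y)\varphi(y)/k!$ for $k\ge1$. So \eqref{proj} reads
$$
\Pi\mu_g(1_x)=\sum_{k=0}^3\E\,b_k\Big(\frac x{1+\tau}\Big)H_k(\xi).
$$
The functions $yb_k'(y)$ and $y^2b_k''(y)$ are bounded, and $|\tau|\le1/2$. By
Taylor's formula, uniformly in $x$,
$$
\Big|\,b_k\Big(\frac x{1+\tau}\Big)-b_k(x)+\tau\,xb_k'(x)\Big|\le c\,\tau^2 .
$$
The resulting error is negligible, because
$\|\E\,\tau^2(1+|\xi|^3)\|_p\le cp^{3/2}v$ by Minkowski's inequality. The terms
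$xb_k'(x)\,\E\,\tau H_k(\xi)$ with $k=2,3$ are negligible too. This follows from
\eqref{hyper}, since \eqref{cs} gives
$|\E\,\tau U^{\otimes k}|^2\le v\,\delta_{2k}\le v\,\delta_4$. Thus, up to a
negligible function, $\P\{r\xi\le x\}$ equals
$$
\Phi(x)-\varphi(x)\,\Big[x\,\E\tau+\E\xi+x^2\,\E\,\tau\xi
+\frac x2\,(\E\xi^2-1)+\frac{x^2-1}6\,\E\,H_3(\xi)\Big].
$$
By \eqref{chi}, $\|(R^2-1)^2\|_p\le cp^2/n\le cp^2\delta_4$. Hence \eqref{scale}
shows that $\Phi(x/R)$ equals $\Phi(x)-\frac12(R^2-1)\,x\varphi(x)$ up to a
negligible function. Subtract the two expressions and note that
$\E\xi^2-R^2=\ip{Ag}g$.
\end{proof}

\begin{proof}[\bf Proof of the upper bounds in Theorem \ref{T2}]
The variables $\E\xi$, $\E\,\tau\xi$, $\ip{Ag}g$ and $\E\,H_3(\xi)$ belong to the
chaoses of orders 1, 1, 2 and 3 (recall that $A$ has trace zero). Their
$L^2$-norms are $\delta_1$, $|\E\,\tau U|$, $\sqrt2\,|A|$ and $\sqrt6\,\delta_3$.
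By hypercontractivity,
$$
\big\|\sup_x\varphi(x)|q(x)|\,\big\|_p\le c\,p^{3/2}D .
$$
Together with \eqref{Delta} and Proposition \ref{exp}, this proves \eqref{mom} for
$p\ge4$, and hence for all $p\ge1$. The right-hand inequality in \eqref{two}
follows, since $1/n\le\delta_4\le D$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{new2} and of Theorem \ref{T3}]
For the bounds on average, combine \eqref{mom} with Proposition \ref{P1} and
Corollary \ref{C3}, respectively. The deviation bound in Theorem \ref{T3} follows
from \eqref{mom} with $p=\sqrt t$ and Markov's inequality.
\end{proof}

\noindent{\bf Remark.} The first inequality of Proposition \ref{P1} gives a little
more than \eqref{new2}. Put $m_2^2=\frac1n\,\E\,\ip XY^2$ and note that
$w=2(1-\E r)\le2\,\Var(r)$. Then, whenever $\E\,|X|^2=n$,
$$
\E_\theta\,\rho(F_\theta,\Phi)\le c\,\Big(\frac{|\E X|+m_2}{\sqrt n}
+\frac{\Var(|X|)}n\Big).
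$$

\section{\bf Lower bounds}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{T2}]
Write $\rho=\rho(F_\theta,\Phi)$ and $\kappa=\|\rho\|_2+1/n$. We first prove that
$D\le c\kappa$, beginning with the two error terms of Proposition \ref{exp}.

{\it The term $v$.} We have $\E_g\,\P\{r\xi\le x\}=G(x)$, while
$|\E_g\Phi(x/R)-\Phi(x)|\le c/n$ by \eqref{chi} and \eqref{scale}. Averaging
$\Delta(x)$, we therefore get
\begin{equation}\label{GPhi}
\rho(G,\Phi)\le\|\rho\|_1+\frac cn .
\end{equation}
Take the test function $W(z)=2-\sqrt2\,(1+2z^2)\,e^{-z^2/2}$. For fixed $r$,
$$
\E_Z\,e^{-r^2Z^2/2}=(1+r^2)^{-1/2},\qquad
\E_Z\,Z^2e^{-r^2Z^2/2}=(1+r^2)^{-3/2}.
$$
So, with $y=\sqrt{2/(1+r^2)}$,
$$
\E_Z\,W(rZ)=y^3-3y+2=(y-1)^2(y+2)\ge c_0\,\tau^2 .
$$
The last step holds because $y$ decreases in $r$, equals 1 at $r=1$, and has a
derivative bounded away from zero on $[\frac12,\frac32]$. The same identity shows
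that $\int W\,d\Phi=0$. Integrating by parts,
$$
c_0\,v\le\int W\,d(G-\Phi)\le\rho(G,\Phi)\int_{-\infty}^\infty|W'(z)|\,dz .
$$
By \eqref{GPhi}, $v\le c\kappa$.

{\it The term $\delta_4$.} Let $x=1/2$. The component of $\mu_g(1_x)$ in the fourth
chaos is $\E\,b_4(x/(1+\tau))H_4(\xi)$. Here $x/(1+\tau)\in[\frac13,1]$, and on
this interval $b_4(y)=(3y-y^3)\varphi(y)/24$ is positive and bounded away from
zero. By \eqref{mono} and the case of equality in \eqref{hyper}, the $L^2$-norm of
this component is at least $c_0\delta_4$. On the other hand, \eqref{Delta},
\eqref{trunc}, \eqref{scale} and \eqref{chi} show that $\mu_g(1_x)$ lies within
$L^2$-distance $\|\rho\|_2+4v+c/n$ of $\Phi(x)-\frac12(R^2-1)\,x\varphi(x)$. The
latter is a polynomial in $g$ of degree two, so it has no component in the fourth
chaos. Thus $\delta_4\le c\kappa$.

{\it The other terms.} Proposition \ref{exp} with $p=4$ now yields
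$\|q(0)\|_2+\|q(1)\|_2\le c\kappa$. By the orthogonality of different chaoses,
\begin{align*}
\|q(0)\|_2^2&=\delta_1^2+\tfrac16\,\delta_3^2,\\
\|q(1)\|_2^2&=(\E\tau)^2+|\E\,U+\E\,\tau U|^2+\tfrac12\,|A|^2 .
\end{align*}
As $|\E\,U|=\delta_1$, all terms of $D$ are accounted for, and $D\le c\kappa$.

It remains to pass from $\|\rho\|_2$ to $\|\rho\|_1$. By H\"older's inequality,
$\|\rho\|_2\le\|\rho\|_1^{1/3}\|\rho\|_4^{2/3}$. Since $\|\rho\|_4\le cD$ by
\eqref{mom}, and $1/n\le D$, we arrive at
$$
D\le c\kappa\le c_1\,\big(\|\rho\|_1+1/n\big)^{1/3}\,D^{2/3}.
$$
As $0<D<\infty$, this is the left-hand inequality in \eqref{two}.
\end{proof}

For distributions supported on a sphere, the additive term may be dropped.

\begin{corollary}\label{sphere}
If $X$ is isotropic and $|X|^2=n$ a.s., then
$$
c_0\,(\ep_1+\ep_3+\ep_4)\le\E_\theta\,\rho(F_\theta,\Phi)
\le c_1\,(\ep_1+\ep_3+\ep_4),\qquad\ep_k^2=\frac{\E\,\ip XY^k}{n^k}.
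$$
\end{corollary}

\begin{proof}
Here $\tau=0$, $A=0$ and $\delta_k=\ep_k$. Furthermore, for any $X$ with
$|X|^2=n$ a.s., the function $F=\E_\theta F_\theta$ satisfies
$\rho(F,\Phi)\ge c/n$ by \cite[Proposition 2.6]{BCG4}. Since
$\E_\theta\,\rho(F_\theta,\Phi)\ge\rho(F,\Phi)$, the term $1/n$ in \eqref{two} is
absorbed.
\end{proof}

For such vectors with mean zero, \cite[Theorem 1.1]{BCG4} gives the upper bound
$c\,(\ep_3\sqrt{\log n}+\ep_4\log n)$. That paper also identifies the role of
$\ep_3$ and $\ep_4$ for the $L^2$-distance between $F_\theta$ and $\Phi$.

Let us now check \eqref{trig}. Both systems are isotropic with $|X|^2=n$, so the
upper bound follows from \eqref{new2}. For the trigonometric system,
$$
\frac1n\,\ip{X(\omega)}{X(\omega')}=\frac2n\sum_{k=1}^{n/2}\cos(k(\omega-\omega'))
\ge\frac12
$$
whenever $\omega-\omega'$ is within $2/n$ of $2\pi\Z$. This event has probability
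$2/(\pi n)$. For the Walsh system, which consists of the $n=2^d-1$ non-constant
characters of $\{-1,1\}^d$, we have $\P\{X=Y\}=1/(n+1)$. In either case
$\ep_4^2\ge c/n$, and Corollary \ref{sphere} gives the lower bound.

\section{\bf Gaussian mixtures and the i.i.d.\ case}

We keep the notation $\xi=\ip Ug$ and regard $G$ also as a measure. Note that
$1/n\le\lambda\le1$. For Borel sets $I\subset\R$, put
$$
\Gamma(I)=\P\{r\xi\in I\}-G(I).
$$
The next lemma says that $\Gamma(I)$ obeys the same Bernstein bound as a centered
empirical frequency based on $1/\lambda$ independent observations. It is an
instance of the Brascamp--Lieb inequality in Ball's geometric form \cite{Ba}. We
include a short proof in the spirit of the known heat-flow and stochastic proofs
\cite{CLL}, \cite{Le}.

\begin{lemma}\label{BL}
For all Borel sets $I$ and all $p\ge1$,
$$
\|\Gamma(I)\|_p\le c\,\big(\sqrt{p\lambda\,G(I)}+p\lambda\big).
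$$
\end{lemma}

\begin{proof}
Let $|t|\le1$. For each value of $(r,U)$, consider the martingale
$$
N_s=\E_Z\exp\Big\{t\,1_I\big(r\,(\ip U{B_s}+\sqrt{1-s}\,Z)\big)\Big\},
\qquad0\le s\le1,
$$
which takes values in $[1/e,e]$. For $s<1$ we have
$dN_s=N_s\,\alpha_s\ip U{dB_s}$ with $|\alpha_s|\le e^2/\sqrt{1-s}$. By It\^o's
formula and Fubini's theorem, $L_s=\lambda^{-1}\,\E\log N_s$ satisfies
$$
dL_s=\frac1\lambda\,\ip{\E\,\alpha_sU}{dB_s}-\frac1{2\lambda}\,\E\,\alpha_s^2\,ds .
$$
The definition of $\lambda$ and Cauchy's inequality give
$|\E\,\alpha_sU|^2\le\lambda\,\E\,\alpha_s^2$. Hence $e^{L_s}$ is a bounded
supermartingale on $[0,1)$. Letting $s\to1$ and using bounded convergence, we get
$\E_g\,e^{L_1}\le e^{L_0}$. Here $L_1=t\,\P\{r\xi\in I\}/\lambda$, while
$L_0\le(e^t-1)\,G(I)/\lambda$ because $\log y\le y-1$. Therefore
$$
\E_g\,e^{t\,\Gamma(I)/\lambda}\le e^{(e^t-1-t)\,G(I)/\lambda}
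\le e^{t^2G(I)/\lambda},\qquad|t|\le1.
$$
Since $|y|^p\le p^p\,(e^y+e^{-y})$, it follows that
$\|\Gamma(I)\|_p\le(2p\lambda/t)\,e^{t^2G(I)/(p\lambda)}$ for $0<t\le1$. Choose
$t=\min\{1,\sqrt{p\lambda/G(I)}\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
The two inequalities follow, with $p=1$ and $p=t^2$, from
\begin{equation}\label{subg}
\|\rho(F_\theta,G)\|_p\le c\,\ep,\qquad\ep=\sqrt{p\lambda},\quad p\ge1.
\end{equation}
To prove \eqref{subg}, we may assume that $\ep\le1$, so that $p\le n$. By the
relation $r\xi=RS_\theta$ and the first inequality in \eqref{scale},
$$
\rho(F_\theta,G)=\sup_x|\P\{r\xi\le x\}-G(x/R)|
\le\sup_x|\Gamma((-\infty,x])|+c\,|R^2-1| .
$$
By \eqref{chi}, the $L^p$-norm of the last term is at most $c\sqrt{p/n}\le c\ep$.

For almost all $g$, $\Gamma(\{0\})=\P\{r>0,\,\xi=0\}=0$. Thus
$\Gamma(I)=\Gamma(I\setminus\{0\})$, and Lemma \ref{BL} remains true with
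$G_0(I)=G(I\setminus\{0\})$ on the right. The measure $G_0$ has no atoms. By
repeated bisection we obtain nested partitions $\mathcal P_l$ of the line into
$2^l$ intervals, each of $G_0$-measure at most $2^{-l}$.

Let $L\ge1$ be the least integer with $2^{-L}\le\ep$. A half-line $(-\infty,x]$ is
the disjoint union of at most one interval from each of
$\mathcal P_1,\dots,\mathcal P_L$ and a subset $J$ of some $I\in\mathcal P_L$.
Since $-2^{-L}\le\Gamma(J)\le\Gamma(I)+2^{-L}$,
$$
\sup_x|\Gamma((-\infty,x])|\le2\sum_{l=1}^L\max_{I\in\mathcal P_l}|\Gamma(I)|+\ep .
$$
Apply Lemma \ref{BL} with the exponent $p+l\le(1+l)\,p$. It gives
$$
\Big\|\max_{I\in\mathcal P_l}|\Gamma(I)|\,\Big\|_p
\le2^{l/(p+l)}\max_{I\in\mathcal P_l}\|\Gamma(I)\|_{p+l}
\le c\,(1+l)\,(2^{-l/2}\ep+\ep^2).
$$
The sum over $l\le L$ is at most $c\,(\ep+L^2\ep^2)\le c_1\ep$, as
$L\le1+\log_2(1/\ep)$. This proves \eqref{subg}.

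Now let the $X_k$ be i.i.d. If they are symmetric, the law of $U$ is invariant
under permutations and sign changes of the coordinates. So
$\E\,U^{\otimes2}=I_n/n$ and $\lambda=1/n$; this includes the case $X_1=0$ a.s.
If they have mean zero and finite positive variance, we may assume that
$\E X_1^2=1$, since $\lambda$ is scale invariant. Then
$$
\lambda\le\frac2n+\P\{|X|^2\le n/2\}.
$$
Choose $b$ such that $\E\min\{X_1^2,b\}\ge3/4$. The variables $\min\{X_k^2,b\}$
have variance at most $b$, and Chebyshev's inequality for their sum bounds the
last probability by $16b/n$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{new2tail}]
Let $X'=X\,1_{\{r\ge1/2\}}$, and mark the objects associated with $X'$ by a prime.
Then $\lambda'\le(4M_2^2+1)/n\le5M_2^2/n$, and
$\P\{X'\ne X\}\le4w\le4\sigma_2/\sqrt n$. Therefore
$$
\rho(F_\theta,\Phi)\le\rho(F_\theta',G')+\frac{8\sigma_2}{\sqrt n}+\rho(G,\Phi).
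$$
By \eqref{GPhi} and \eqref{new2}, $\rho(G,\Phi)\le c\,(M_2+\sigma_2)/\sqrt n$. An
application of Theorem \ref{T4} to $X'$ completes the proof of Theorem \ref{T1}.
\end{proof}

\begin{thebibliography}{B-C-G5}
\small

\bibitem[Ba]{Ba}
K. Ball. Volumes of sections of cubes and related problems. Geometric Aspects of
Functional Analysis, Lecture Notes in Math. 1376 (1989), 251--260.

\bibitem[B-C-G1]{BCG1}
S. G. Bobkov, G. P. Chistyakov, and F. G\"otze. Berry--Esseen bounds for typical
weighted sums. Electron. J. Probab. 23 (2018), no. 92, 1--22. Statements are
quoted from arXiv:1709.06848 (September 2017).

\bibitem[B-C-G2]{BCG2}
S. G. Bobkov, G. P. Chistyakov, and F. G\"otze. Normal approximation for weighted
sums under a second order correlation condition. Ann. Probab. 48 (2020),
1202--1219; arXiv:1906.09063.

\bibitem[B-C-G3]{BCG3}
S. G. Bobkov, G. P. Chistyakov, and F. G\"otze. Poincar\'e inequalities and normal
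approximation for weighted sums. Electron. J. Probab. 25 (2020), no. 155, 1--31;
arXiv:2011.09237.

\bibitem[B-C-G4]{BCG4}
S. G. Bobkov, G. P. Chistyakov, and F. G\"otze. Asymptotic expansions and two-sided
bounds in randomized central limit theorems. Geometric Aspects of Functional
Analysis, Lecture Notes in Math. 2327 (2023), 67--128; arXiv:2308.02693.

\bibitem[B-C-G5]{BCG5}
S. G. Bobkov, G. P. Chistyakov, and F. G\"otze. Concentration and Gaussian
Approximation for Randomized Sums. Springer, 2023.

\bibitem[C-L-L]{CLL}
E. A. Carlen, E. H. Lieb, and M. Loss. A sharp analog of Young's inequality on
$S^N$ and related entropy inequalities. J. Geom. Anal. 14 (2004), 487--520.

\bibitem[D-T]{DT}
H. Dehling and M. S. Taqqu. The empirical process of some long-range dependent
sequences with an application to $U$-statistics. Ann. Statist. 17 (1989),
1767--1783.

\bibitem[Ho]{Ho}
J. Hou. Empirical process of multivariate Gaussian under general dependence.
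arXiv:1910.09319 (2019).

\bibitem[Hu]{Hu}
X. Hu. The optimal rate in the averaged random-marginal central limit theorem for
log-concave measures. arXiv:2608.01081 (2026).

\bibitem[K]{K}
B. Klartag. Revisiting the Bobkov--Chistyakov--G\"otze theorem on approximately
Gaussian marginals. arXiv:2610.16740 (2026).

\bibitem[K-S]{KS}
B. Klartag and S. Sodin. Variations on the Berry--Esseen theorem. Theory Probab.
Appl. 56 (2012), 403--419.

\bibitem[Leh]{Le}
J. Lehec. Short probabilistic proof of the Brascamp--Lieb and Barthe theorems.
Canad. Math. Bull. 57 (2014), 585--597.

\bibitem[Let]{Lt}
B. Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164 (2026).

\bibitem[N]{N}
E. Nelson. The free Markoff field. J. Funct. Anal. 12 (1973), 211--227.

\bibitem[N-N]{NN}
I. Nourdin and D. Nualart. The functional Breuer--Major theorem. Probab. Theory
Related Fields 176 (2020), 203--218.

\bibitem[O]{O}
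M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing.
Ann. Probab. 15 (1987), 897--919.

\bibitem[S]{S}
V. N. Sudakov. Typical distributions of linear functionals in finite-dimensional
spaces of high dimension. Soviet Math. Dokl. 19 (1978), 1578--1582.

\bibitem[Z]{Za}
M. Zakai. Some moment inequalities for stochastic integrals and for solutions of
stochastic differential equations. Israel J. Math. 5 (1967), 170--176.

\end{thebibliography}
\end{document}
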